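\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Unconditional uniqueness for wave equations]{Unconditional uniqueness for semilinear wave equations below the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the solutions of energy-subcritical wave equations in $\R^n$, $n\ge3$, which Lindblad and Sogge constructed at the optimal Sobolev regularity, are unique among all solutions continuous in that Sobolev space. No space-time norm is assumed to be finite. This includes the conformal equation in $\dot H^{1/2}$ in each of these dimensions, and in particular the cubic equation in $\R^3$, where uniqueness fails at every lower regularity. The nonlinearity is treated as a critically singular potential.
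\end{abstract}

\maketitle

\section{Introduction and main results}

Our goal is to remove the auxiliary space-time norms from the uniqueness theory for
\begin{equation}\label{eq}
\Box u=\partial_t^2u-\Delta u=g(u)\quad\text{in } I\times\R^n,\qquad I=[0,T],\quad n\ge3,
\end{equation}
where $g:\mathbb C\to\mathbb C$ satisfies
\begin{equation}\label{g}
g(0)=0,\qquad |g(\zeta)-g(\zeta')|\le C(|\zeta|+|\zeta'|)^{p-1}|\zeta-\zeta'|.
\end{equation}
Let
\[
s(p)=\max\Bigl\{\frac{n+1}4-\frac1{p-1},\ \frac n2-\frac2{p-1}\Bigr\},
\]
and
\[
p_0=\frac{(n+1)^2}{(n-1)^2+4},\qquad p_1=\frac{n+3}{n-1},\qquad p_2=\frac{n+2}{n-2}.
\]
The first entry in $s(p)$ comes from Lorentz invariance and the second from scaling. They both equal $1/2$ at the conformal power $p_1$, and $s(p_2)=1$.

For $p_0<p<p_2$, Lindblad and Sogge \cite{LS} constructed local solutions with data in $\dot H^{s}\times\dot H^{s-1}$, $s=s(p)$; see also Kapitanski \cite{Kap}. These solutions are unique within a Strichartz space. The equation, however, makes sense for every $u\in C(I;\dot H^s)$, and one would like uniqueness to hold in this class. This property is called unconditional uniqueness. Its study was begun by Kato \cite{Kato} for Schr\"odinger equations, and was taken up for \eqref{eq} by Planchon \cite{P}. We obtain it for all of the above powers.

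\begin{theorem}\label{uniq}
Let $n\ge3$, $p_0<p<p_2$ and $s=s(p)$, and assume \eqref{g}. Then two distributional solutions of \eqref{eq} which satisfy
\begin{equation}\label{class}
(u,\partial_tu)\in C\bigl(I;\dot H^s(\R^n)\times H^{s-1}(\R^n)\bigr)
\end{equation}
and have the same Cauchy data at $t=0$ are equal.
\end{theorem}

The space in \eqref{class} contains both $H^s\times H^{s-1}$ and $\dot H^s\times\dot H^{s-1}$. In three dimensions the range is $2<p<5$. The main step is the following regularity theorem, which holds for a wider range of powers when $n\ge4$, namely whenever $0<s(p)<1$.

\begin{theorem}\label{reg}
Let $n\ge3$, $\frac{n+5}{n+1}<p<p_2$ and $s=s(p)$, and assume \eqref{g}. Then every distributional solution of \eqref{eq} satisfying \eqref{class} belongs to $L^{q_*}(I\times\R^n)$, where $q_*=\frac{(n+1)(p-1)}2$.
\end{theorem}

Here and below $q'$ is the exponent conjugate to $q$, $\|\cdot\|_q$ is the norm in $L^q(\R^n)$, and $A\lesssim B$ means $A\le CB$. We also put
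\[
q_c=\tfrac{2(n+1)}{n-1},\qquad q_c'=\tfrac{2(n+1)}{n+3}.
\]

The regularity in Theorem~\ref{uniq} is the lowest at which the problem is well-posed for general $g$, by the examples in \cite{LS}. For the cubic equation it is also sharp for uniqueness alone. Indeed, the well-known solution
\[
u(t,x)=\sqrt2\,t^{-1}\one_{\{|x|<t\}}
\]
of $\Box u=u^3$ in $\R^3$ (see \cite{L}, \cite{LS}) has zero Cauchy data, and $(u,\partial_tu)$ is continuous in $H^\sigma\times H^{\sigma-1}$ for every $\sigma<1/2$.

Most earlier work concerns the energy space. Uniqueness there for $p<p_2$ goes back to Ginibre and Velo \cite{GV}. For $p=p_2$ see \cite{P} and \cite{BCLPZ} when $n\ge4$, and \cite{St} and \cite{MP} for results which assume an energy inequality; a recent account is in \cite{MLS}. Below the energy space, the closest results are those of Planchon \cite{P} and of Furioli, Planchon and Terraneo \cite{FPT}. They treat certain pairs $(p,s)$ by estimating the difference of two solutions in a weaker norm, and there may be some overlap with Theorem~\ref{uniq} when $p>p_1$. As far as we know, no case with $p\le p_1$ had been settled at the regularity $s(p)$. For Schr\"odinger equations see Han and Fang \cite{HF}, Tao \cite{T09}, and the recent paper of Luo and Zheng \cite{LZ}, which treats the cubic equation in $\dot H^{1/2}(\R^3)$.

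Our view of the nonlinearity as a critically singular potential is suggested by the work of Huang and Sogge \cite{HS} on $-\Delta+V$ with $V\in L^{n/2}$. They split $V=V_{\le N}+V_{>N}$ according to its size. The singular part is estimated by the uniform Sobolev inequalities of \cite{KRS}, and the bounded part is small at high frequency. Both are then absorbed into a norm known beforehand to be finite. We use a similar splitting for $V=g(u)/u$, with $N\approx m^2$ at scale $1/m$. When $p\ge p_1$ this potential lies in $C(I;L^{n/2})$. Smallness in that space is of no use for $\Box$, though, since a Lorentz boost makes the $L^{n/2}$ norm of a stationary potential as small as one likes. The following uniform estimate takes the place of the Sobolev inequalities. In it the small factor is supplied by the solution.

\begin{theorem}\label{lin}
Let $n\ge3$ and $\frac{2(n+1)}{n+5}<a_1<a_2=q_c'$. Suppose that $(z,\partial_tz)\in C(I;\dot H^{1/2}\times\dot H^{-1/2})$, and let $E(t)$ be its norm at time $t$. If $\Box z=F_1+F_2$ with $F_j\in L^{a_j}(I\times\R^n)$, then
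\begin{equation}\label{linest}
\iint_{I\times\R^n}\min\{|z|^2,|z|^{q_c}\}\,dxdt\lesssim E(0)^{q_c}+E(T)^{q_c}+\sum_{j=1}^2\int_IE(t)^{\frac{4a_j}{n-1}}\|F_j(t)\|_{a_j}^{a_j}\,dt,
\end{equation}
with a constant depending only on $n$ and $a_1$.
\end{theorem}

A forcing term in $L^{a_1}$ does not control $E(t)$. We use instead that $E$ is known at both ends of each time interval, which is related to the double Duhamel argument of \cite{CKSTT}. The gain from such a priori information has an elliptic precedent in the work of Goldberg \cite{G}, who showed that $L^2$ solutions of the Helmholtz equation obey an estimate which is false for the resolvent. See also Goldberg and Stolyarov \cite{GS}.

\section{Space-time estimates for solutions in $\R^{1+n}$}\label{sec2}

We prove here Theorem~\ref{lin}, and also Theorem~\ref{reg} except for one step in the case $n=p=3$. The letters $m,m',m_0,\la,\mu,\Lambda$ denote powers of two, unless stated otherwise. Fix $\phi\in C_0^\infty((-2,2))$ which equals one on $[-1,1]$, and let
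\[
P_{\le\la}=\phi(|D|/\la),\qquad P_{>\la}=1-P_{\le\la},\qquad P_\la=P_{\le\la}-P_{\le\la/2}.
\]
In proving Theorems~\ref{uniq} and \ref{reg} we may assume that $T\le1$.

By Sobolev's theorem, $u\in C(I;L^{\bar r})$ with $\bar r=\frac{2n}{n-2s}<q_*$. Let $r_0=\frac{2(n+1)}{n+5}\,p$, so that $r_0\ge p$ and $r_0>2$. We claim that
\begin{equation}\label{room}
\bar r>r_0\ \text{ unless } n=p=3,\qquad\text{and}\qquad \bar r=r_0=3\ \text{ if } n=p=3.
\end{equation}
If $p\le p_1$ and $\alpha=p-1$, then $\bar r-r_0$ has the sign of
\[
2n(n+5)\alpha-(n+1)(1+\alpha)\bigl((n-1)\alpha+4\bigr).
\]
This strictly concave function vanishes at $\alpha=\frac4{n+1}$ and equals $\frac{8(n-3)}{n-1}$ at $\alpha=\frac4{n-1}$. If $p\ge p_1$, then $\bar r/p=\frac{n(p-1)}{2p}$ is strictly increasing in $p$. This proves \eqref{room}. In particular $g(u)\in C(I;L^{\bar r/p})$ is a distribution.

Unless $n=p=3$, Theorem~\ref{reg} is therefore the case $r_1=\bar r$ of the following result.

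\begin{proposition}\label{improve}
Let $u$ be as in Theorem~\ref{reg}. If $u\in L^{r_1}(I\times\R^n)$, where $\bar r\le r_1<q_*$ and $r_1>r_0$, then $u\in L^{q_*}(I\times\R^n)$.
\end{proposition}

We first deduce this from Theorem~\ref{lin}, whose proof is given at the end of the section.

\begin{proof}
If $p>p_1$ we may take $r_1=\bar r$, by \eqref{room}. Fix $r$ and $\theta$ with
\[
r_0<r<\min\{r_1,pq_c'\},\qquad q_*-r_1<\theta<q_*-r,
\]
and let $a_1=r/p$, which is admissible in Theorem~\ref{lin}. To each $m\ge1$ we attach the height
\[
M=m^{2/(p-1)},\qquad\text{so that}\quad M^{q_*}=m^{n+1}.
\]
Likewise $M'$ and $M_0$ correspond to $m'$ and $m_0$. Let $\Phi(\tau)=\min\{\tau^2,\tau^{q_c}\}$, which is increasing and doubling. Applying \eqref{linest} to $M^{-1}z(t/m,x/m)$ gives
\begin{equation}\label{scaled}
m^{n+1}\iint\Phi\Bigl(\frac{|z|}M\Bigr)\lesssim e_m(0)^{q_c}+e_m(T)^{q_c}+\sum_{j=1}^2\int_Ie_m(t)^{\frac{4a_j}{n-1}}\gamma_{j,m}(t)\,dt,
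\end{equation}
where
\[
e_m(t)=M^{-1}m^{\frac{n-1}2}E(t),\qquad \gamma_{j,m}(t)=m^{n+1}\|M^{-p}F_j(t)\|_{a_j}^{a_j}.
\]

To have a finite quantity to absorb, we use the weights $\omega_m=\min\{1,(L/M)^\theta\}$, $L\ge1$. They satisfy $\omega_m\le\omega_{m'}$ if $m'\le m$, and $\omega_m\le(M'/M)^\theta\omega_{m'}$ if $m'\ge m$. Hence the maps sending a sequence $(\Theta_m)_{m\ge m_0}$ to
\begin{equation}\label{schur}
\sum_{m'\ge m}(M/M')^{q_*-r}\Theta_{m'}\qquad\text{and}\qquad\sum_{m_0\le m'\le m}(m'/m)^{c}\,\Theta_{m'}\quad(c>0)
\end{equation}
are bounded, uniformly in $L$, in each of the norms $\sum_m\omega_m|\Theta_m|$ and $\sup_m\omega_m|\Theta_m|$.

Let $0<\e<1$ be a small number, which will determine $m_0$. The implicit constants below may depend on $u$, but not on $\e$, $m_0$ or $L$. We write $C_1$ for constants which may also depend on $\e$ and $m_0$.

\smallskip
\noindent\emph{Case 1: $p\le p_1$.} Here $0<s\le\frac12$ and $q_*\le q_c$. Since the trajectory \eqref{class} is compact, we can fix $\Lambda\ge1$ so that $\tilde u=P_{>\Lambda}u$ satisfies
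\[
\sup_{t\in I}\|(\tilde u,\partial_t\tilde u)(t)\|_{\dot H^s\times\dot H^{s-1}}\le\e.
\]
The function $P_{\le\Lambda}u$ lies in $L^\infty(I;L^{\bar r}\cap L^\infty)$. Choose $m_0\ge1$ so that $|P_{\le\Lambda}u|\le M_0$. For $m\ge m_0$ let
\[
\Theta_m=m^{n+1}\iint_{I\times\R^n}\Phi(|\tilde u|/M).
\]
Since $2\le r_1\le q_c$, we have $\Phi(\tau)\le\tau^{r_1}$. Thus $\Theta_m\le C_1M^{q_*-r_1}$, and $\sum\omega_m\Theta_m<\infty$. Also,
\begin{equation}\label{level}
\bigl|\{(t,x):|\tilde u|>M\}\bigr|\le m^{-n-1}\Theta_m.
\end{equation}

We apply \eqref{scaled} to $z=P_{\le m^2}\tilde u$, with
\[
F_1=P_{\le m^2}P_{>\Lambda}\bigl(g(u)\one_{|\tilde u|>M}\bigr),\qquad F_2=P_{\le m^2}P_{>\Lambda}\bigl(g(u)\one_{|\tilde u|\le M}\bigr).
\]
The multipliers here are uniformly bounded on every Lebesgue space. We have $e_m(t)=m^{2s-1}E(t)\lesssim\e$, and $\sum_me_m(t)^2\lesssim1$ if $s<\frac12$. The remaining frequencies contribute to $\Theta_m$ at most a constant times
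\[
m^{n+1}M^{-2}\|P_{>m^2}\tilde u\|_{L^2(I\times\R^n)}^2=m^{4s}\|P_{>m^2}\tilde u\|_{L^2(I\times\R^n)}^2,
\]
and the sum of these numbers is $O(1)$, because $s>0$. Therefore
\begin{equation}\label{rec}
\Theta_m\lesssim d_m+\e^{\frac4{n-1}}\int_I(\gamma_{1,m}+\gamma_{2,m})\,dt,
\end{equation}
where $(d_m)$ is bounded, and is summable if $p<p_1$.

Where $|\tilde u|>M_0$ we have $|g(u)|\lesssim|\tilde u|^p$. So by \eqref{level},
\[
\int_I\gamma_{1,m}\,dt\lesssim m^{n+1}\iint_{|\tilde u|>M}(|\tilde u|/M)^r\lesssim\sum_{m'\ge m}(M/M')^{q_*-r}\Theta_{m'}.
\]
Next let $r_2=pq_c'$. Then $r_2>q_*$ if $p<p_1$, and $r_2=q_*=q_c$ if $p=p_1$. Since $r_2>r_1$, the integral of $|u|^{r_2}$ over $\{|\tilde u|\le M_0\}$ is finite. Hence
\[
\int_I\gamma_{2,m}\,dt\lesssim M^{q_*-r_2}\Bigl(C_1+\iint_{M_0<|\tilde u|\le M}|\tilde u|^{r_2}\Bigr).
\]
If $p=p_1$, this is at most $C_1+\Theta_m$. If $p<p_1$, it is dominated by
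\[
C_1M^{q_*-r_2}+\sum_{m_0\le m'\le m}(M'/M)^{r_2-q_*}\Theta_{m'}.
\]

Let $\|\Theta\|$ denote $\sup\omega_m\Theta_m$ if $p=p_1$, and $\sum\omega_m\Theta_m$ if $p<p_1$. By \eqref{rec} and \eqref{schur},
\[
\|\Theta\|\le C_1+C\e^{\frac4{n-1}}\|\Theta\|.
\]
We fix $\e$ small, absorb the last term, which is finite, and let $L\to\infty$. If $p=p_1$, we find that $\iint_{|\tilde u|\le M}|\tilde u|^{q_c}\le\Theta_m$ is bounded in $m$. If $p<p_1$, we find that $\sum\Theta_m<\infty$, and we use \eqref{level} and $\tilde u\in L^{r_1}$. In both cases $\tilde u\in L^{q_*}$, and so $u\in L^{q_*}$.

\smallskip
\noindent\emph{Case 2: $p>p_1$.} Now $\frac12<s<1$, $q_*>q_c$ and $M=m^{n/2-s}$. We apply \eqref{scaled} to $z=z_m=P_{>m}u$, for which $e_m(t)=m^{s-1/2}E(t)$. By compactness we can fix $m_0\ge1$ so that
\begin{equation}\label{small}
\sum_{m\ge m_0}e_m(t)^2\le\e^2,\qquad t\in I.
\end{equation}
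Write $\ell=P_{\le m}u$. By Bernstein's inequality $|\ell|\le BM$, where $B\ge1$ depends only on $u$. Let
\[
\vartheta_m(t)=m^{n+1}\int\Phi(|z_m|/M)\,dx,\qquad\Theta_m=\int_I\vartheta_m\,dt.
\]
Then
\begin{equation}\label{apriori}
\vartheta_m(t)\le m^{n+1}M^{-2}\|z_m(t)\|_2^2\lesssim m=M^{q_*-\bar r},
\end{equation}
so that $\sum\omega_m\Theta_m<\infty$. Also,
\begin{equation}\label{level2}
\bigl|\{x:|u(t,x)|>(B+1)M\}\bigr|\le m^{-n-1}\vartheta_m(t).
\end{equation}
With $G=g(u)-g(\ell)$, we take
\[
F_1=P_{>m}(G\one_{|z|>M}),\qquad F_2=P_{>m}(G\one_{|z|\le M})+P_{>m}g(\ell).
\]

We estimate these at a fixed time. Where $|z|>M$ we have $|G|\lesssim|z|^p$. If $m'\ge m$ and $|z|>(2B+1)M'$, then $|u|>(B+1)M'$. So \eqref{level2} and the definition of $\vartheta_m$ give
\begin{equation}\label{gam1}
\gamma_{1,m}\lesssim\sum_{m'\ge m}(M/M')^{q_*-r}\vartheta_{m'}.
\end{equation}

Let $z^\flat=\min\{|z|,M\}$. Since $\|P_{>m}f\|_{q_c'}\lesssim m^{-1}\|\nabla f\|_{q_c'}$ and $\frac1{q_c'}=\frac{p-1}{q_*}+\frac1{q_c}$, we obtain from \eqref{g} and H\"older's inequality that
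\begin{equation}\label{gam2}
\gamma_{2,m}\lesssim X_m^{\frac4{n+3}}\,Y_m^{\frac{n-1}{n+3}},
\end{equation}
where
\[
X_m=\bigl\||\ell|+z^\flat\bigr\|_{q_*}^{q_*},\qquad Y_m=m^{n+1}M^{-q_c}\bigl(\|z^\flat\|_{q_c}+m^{-1}\|\nabla\ell\|_{q_c}\bigr)^{q_c}.
\]
Both $\|z^\flat\|_{q_*}^{q_*}$ and $m^{n+1}M^{-q_c}\|z^\flat\|_{q_c}^{q_c}$ are at most $\vartheta_m$. Moreover $|\ell|\lesssim\min\{|u|,M\}+z^\flat$. So by \eqref{level2} and the bound on $u$ in $L^{\bar r}$,
\begin{equation}\label{X}
X_m\lesssim C_1+\sum_{m_0\le m'\le m}\vartheta_{m'}.
\end{equation}

To handle $\nabla\ell$, note that $P_{4m'}u=P_{4m'}z_{m'}$. Split $z_{m'}$ at height $M'$. We estimate the lower part in $L^{q_c}$, and the upper part in $L^2$ followed by Bernstein's inequality. This gives
\[
\|P_{4m'}u\|_{q_c}\lesssim M'(m')^{-\frac n{q_c}}\Bigl[\Bigl(\frac{\vartheta_{m'}}{m'}\Bigr)^{\frac1{q_c}}+\Bigl(\frac{\vartheta_{m'}}{m'}\Bigr)^{\frac12}\Bigr]\lesssim(m')^{\frac12-s}\vartheta_{m'}^{1/q_c},
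\]
where we used \eqref{apriori} in the last step. Since $m^{n+1}M^{-q_c}=m^{(s-1/2)q_c}$, $\frac32-s>\frac12$ and $\|\nabla P_{\le2m_0}u\|_{q_c}\le C_1$, it follows that
\begin{equation}\label{Y}
Y_m\lesssim C_1m^{-1/2}+\sum_{m_0\le m'\le m}(m'/m)^{1/2}\vartheta_{m'}.
\end{equation}

Put $S(t)=C_1+\sum\omega_m\vartheta_m(t)$. By \eqref{X} and \eqref{Y}, we have $\omega_mX_m\lesssim S$ for each $m$, and $\sum\omega_mY_m\lesssim S$. Since $\frac{4q_c'}{n-1}=\frac{4q_c}{n+3}$, H\"older's inequality together with \eqref{gam2} and \eqref{small} yields
\[
\sum_m\omega_me_m^{\frac{4q_c'}{n-1}}\gamma_{2,m}\lesssim\Bigl(\sum_me_m^{q_c}\omega_mX_m\Bigr)^{\frac4{n+3}}\Bigl(\sum_m\omega_mY_m\Bigr)^{\frac{n-1}{n+3}}\lesssim\e^{\frac4{n-1}}S.
\]
The terms involving $\gamma_{1,m}$ obey the same bound, by \eqref{gam1} and \eqref{schur}. Summing \eqref{scaled}, we get
\[
\sum\omega_m\Theta_m\le C_1+C\e^{\frac4{n-1}}\sum\omega_m\Theta_m.
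\]
As before, this implies that $\sum\Theta_m<\infty$. By \eqref{level2} and $u\in L^{\bar r}$, we conclude that $u\in L^{q_*}$.
\end{proof}

The rest of the section is concerned with Theorem~\ref{lin}. We need two standard facts about $U(t)=e^{it|D|}$. Let $\sigma_0=\frac{n-3}{2(n-1)}$. For $\sigma_0<\sigma<1-\sigma_0$ define
\begin{equation}\label{exps}
\frac1q=\frac12-\frac{2\sigma}{n+1},\quad\frac1\rho=\frac{(n-1)\sigma}{n+1},\quad\frac1a=\frac1q+\frac2{n+1},\quad\frac1b=\frac1\rho+\frac2{n+1}.
\end{equation}
The first fact is the Strichartz estimate \cite{Str}, \cite[Corollary 1.3]{KT}: on any interval $[t_0,t_1]$,
\begin{equation}\label{str}
\|z\|_{L^\rho_tL^q_x}+\|(z,\partial_tz)\|_{C_t(\dot H^\sigma\times\dot H^{\sigma-1})}\lesssim\|(z,\partial_tz)(t_0)\|_{\dot H^\sigma\times\dot H^{\sigma-1}}+\|\Box z\|_{L^b_tL^a_x}.
\end{equation}
When $\sigma=\frac12$ we have $\rho=q=q_c$ and $a=b=q_c'$. The second fact is the dispersive estimate: if $1\le a\le2$, $y=\frac1a-\frac12$, and $\widehat f$ is supported where $|\xi|\approx\la$, then
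\begin{equation}\label{disp}
\|U(t)f\|_{a'}\lesssim\la^{(n+1)y}|t|^{-(n-1)y}\|f\|_a.
\end{equation}

Suppose that $\Box z=F$ on $J=[t_0,t_1]$. For a fixed $\la$, let
\begin{equation}\label{profile}
v^\pm(t)=\tfrac12U(\mp t)P_\la\bigl(z\mp i|D|^{-1}\partial_tz\bigr)(t),\qquad t\in J,
\end{equation}
and extend $v^\pm$ continuously by constants outside $J$. On $J$ we have
\[
P_\la z=U(t)v^++U(-t)v^-,\qquad\partial_tv^\pm=\mp\tfrac i2U(\mp t)|D|^{-1}P_\la F.
\]
So by \eqref{disp}, each $v=v^\pm$ satisfies, for $t,t'\in J$,
\begin{equation}\label{corr}
|\langle\dot v(t),\dot v(t')\rangle|\lesssim\la^{(n+1)y-2}|t-t'|^{-(n-1)y}\|P_\la F(t)\|_a\|P_\la F(t')\|_a.
\end{equation}

The right side of \eqref{corr} is too singular at $t=t'$ to control $v$ itself. The next lemma shows that the endpoint values of $v$ can be used in place of the diagonal. We write $[v]_\beta$ for the $\beta$-variation of $v$, that is, the supremum of $(\sum_i\|v(\tau_{i+1})-v(\tau_i)\|_2^\beta)^{1/\beta}$ over finite increasing sequences $(\tau_i)$. For $h>0$, let $v_h$ be the step function which equals the mean of $v$ on each interval $[ih,(i+1)h)$, $i\in\mathbb Z$.

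\begin{lemma}\label{incr}
Let $1<a,b\le2$ and $y=\frac1a-\frac12$. Suppose that $\kappa=\frac{(n-1)y}2-\frac1{b'}$ lies in $(0,\frac12)$. Then for all $h>0$, $v=v^\pm$ satisfies
\begin{equation}\label{increst}
[v_h]_2+h^{-\frac12}\|v-v_h\|_{L^2(\R^{1+n})}\lesssim\|v(t_1)-v(t_0)\|_2+\la^{\frac{(n+1)y}2-1}h^{-\kappa}\|P_\la F\|_{L^b(J;L^a)}.
\end{equation}
\end{lemma}

\begin{proof}
By Bernstein's inequality, $\dot v\in L^1(\R;L^2)$. Let $D=\|v(t_1)-v(t_0)\|_2^2$ and
\[
\mathcal B_h=\iint\min\{1,|t-t'|/h\}\,|\langle\dot v(t),\dot v(t')\rangle|\,dtdt'.
\]
For $0\le\tau<h$ put
\[
\delta_i=v(\tau+(i+1)h)-v(\tau+ih),\qquad\mathcal B(\tau)=\sum_{i\ne j}|\langle\delta_i,\delta_j\rangle|.
\]
The proportion of $\tau$ for which the grid $\tau+h\mathbb Z$ separates $t$ from $t'$ is $\min\{1,|t-t'|/h\}$. So the mean of $\mathcal B(\tau)$ is at most $\mathcal B_h$. Since $\sum\delta_i=v(t_1)-v(t_0)$, expanding the square gives
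\begin{equation}\label{square}
\sum_i\|\delta_i\|_2^2\le D+\mathcal B(\tau).
\end{equation}
It follows that the square of the $2$-variation of the sequence $(v(\tau+ih))_i$ is at most
\[
\sum_{i,j}|\langle\delta_i,\delta_j\rangle|\le D+2\mathcal B(\tau).
\]
The values of $v_h$ are the means of these sequences over $\tau$. Hence $[v_h]_2^2\le D+2\mathcal B_h$, by Minkowski's inequality.

Integrating \eqref{square} in $\tau$ also gives
\[
\int_\R\|v(t+h)-v(t)\|_2^2\,dt\le h(D+\mathcal B_h).
\]
The right side is nondecreasing in $h$, so
\[
\|v-v_h\|_{L^2(\R^{1+n})}^2\le\frac1h\int_{-h}^h\int_\R\|v(t+h')-v(t)\|_2^2\,dt\,dh'\le2h(D+\mathcal B_h).
\]

Finally, because $0<\kappa<\frac12$, the function $\min\{1,|t|/h\}|t|^{-(n-1)y}$ belongs to $L^{b'/2}(\R)$, with norm $Ch^{-2\kappa}$. By \eqref{corr} and Young's inequality,
\[
\mathcal B_h\lesssim\la^{(n+1)y-2}h^{-2\kappa}\|P_\la F\|^2_{L^b(J;L^a)}.\qedhere
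\]
\end{proof}

The next lemma is a known transference principle; see Koch and Tataru \cite{KoT} and Hadac, Herr and Koch \cite{HHK}. We include the short argument.

\begin{lemma}\label{transfer}
Let $1\le\beta<q_c$. Let $v:J\to L^2$ be continuous, or a right-continuous step function, with frequencies $|\xi|\approx\la$. Then
\[
\|U(\pm t)v(t)\|_{L^{q_c}(J\times\R^n)}\lesssim\la^{1/2}\bigl(\|v(t_0)\|_2+[v]_\beta\bigr).
\]
\end{lemma}

\begin{proof}
Assume that $\|v(t_0)\|_2+[v]_\beta=1$. For $k\ge0$, let $v^k$ be the step function which starts at $v(t_0)$, and is reset to $v(t)$ whenever its distance from $v(t)$ is at least $2^{-k}$. It has at most $1+2^{\beta k}$ steps, and $v^k\to v$ uniformly. Thus $v^{k+1}-v^k$ has $O(2^{\beta k})$ steps, each of norm $O(2^{-k})$. Applying \eqref{str} on each step, we see that its contribution is $O(\la^{1/2}2^{k(\beta/q_c-1)})$. This is summable, and $v^0$ contributes $O(\la^{1/2})$.
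\end{proof}

\begin{proposition}\label{split}
Let $z$ be as in Theorem~\ref{lin}, let $J=[t_0,t_1]\subset I$, and let $m>0$ be any real number. Then $z=z_1+z_2$ on $J\times\R^n$, where
\[
\|z_1\|_{L^{q_c}}+m\|z_2\|_{L^2}\lesssim E(t_0)+E(t_1)+m^{\frac{n+1}{a_1}-\frac{n+3}2}\|F_1\|_{L^{a_1}}+\|F_2\|_{L^{q_c'}},
\]
and all norms are taken over $J\times\R^n$.
\end{proposition}

\begin{proof}
By \eqref{str} with $\sigma=\frac12$, we may subtract the solution with forcing term $F_2$ and zero data at $t_0$, and put it into $z_1$. So assume that $F_2=0$.

For each $\la\in2^{\mathbb Z}$, apply Lemma~\ref{incr} with $a=b=a_1$ and $h=\la/m^2$. Here
\[
2\kappa=(n+1)y-1=\tfrac{n+1}{a_1}-\tfrac{n+3}2\in(0,1).
\]
Let $z_{1,\la}=U(t)v_h^++U(-t)v_h^-$ and $z_{2,\la}=P_\la z-z_{1,\la}$. Since $v_h^\pm(t)=v^\pm(t_0)$ for $t<t_0-h$, the variation of $v_h^\pm$ controls its distance from $v^\pm(t_0)$. So \eqref{increst} and Lemma~\ref{transfer} give
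\[
\|z_{1,\la}\|_{L^{q_c}}+m\|z_{2,\la}\|_{L^2}\lesssim\la^{1/2}\sum_\pm\bigl(\|v^\pm(t_0)\|_2+\|v^\pm(t_1)\|_2\bigr)+m^{2\kappa}\|P_\la F_1\|_{L^{a_1}}.
\]
As $1<a_1\le2\le q_c<\infty$, the Littlewood--Paley and Minkowski inequalities allow us to sum these bounds in $\ell^2$ over $\la$.
\end{proof}

It remains to choose the intervals $J$.

\begin{lemma}\label{greedy}
Let $E>0$ be continuous on $I$. Let $f_1,f_2\ge0$ be integrable, and let $0<\nu_1,\nu_2<q$. Then there is a finite partition of $I$ into intervals $J=[t_0,t_1]$ such that the numbers
\[
K_J=E(t_0)+E(t_1)+\sum_{j=1}^2\Bigl(\int_Jf_j\Bigr)^{1/\nu_j}
\]
satisfy
\[
\sum_JK_J^q\lesssim E(0)^q+E(T)^q+\sum_{j=1}^2\int_IE^{q-\nu_j}f_j\,dt.
\]
The constant depends only on $q,\nu_1,\nu_2$.
\end{lemma}

\begin{proof}
We proceed from left to right. Given $t_0$, let $t_1$ be the first $t>t_0$ at which $\max_j(\int_{t_0}^tf_j)^{1/\nu_j}=E(t)$, or let $t_1=T$ if there is none. The process ends, since $E$ has a positive minimum. On $J$ we have $E(t)\ge(\int_{t_0}^tf_j)^{1/\nu_j}$, and so
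\[
\int_JE^{q-\nu_j}f_j\,dt\ge\frac{\nu_j}q\Bigl(\int_Jf_j\Bigr)^{q/\nu_j}.
\]
At each interior partition point $t_1$, we have $E(t_1)=\max_j(\int_Jf_j)^{1/\nu_j}$. Summing over $J$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lin}]
Let $\eta>0$. Apply Lemma~\ref{greedy} to $E+\eta$, with
\[
q=q_c,\qquad f_j=\|F_j(t)\|_{a_j}^{a_j},\qquad\nu_j=q_c-\tfrac{4a_j}{n-1}.
\]
Note that $\nu_2=q_c'$. On each $J$, use Proposition~\ref{split} with $m=K_J^{-2/(n-1)}$. For this choice,
\[
m^{\frac{n+1}{a_1}-\frac{n+3}2}\|F_1\|_{L^{a_1}(J\times\R^n)}\le m^{\frac{n+1}{a_1}-\frac{n+3}2}K_J^{\nu_1/a_1}=K_J.
\]
Therefore
\[
\iint_{J\times\R^n}\min\{|z|^2,|z|^{q_c}\}\lesssim\|z_1\|_{L^{q_c}}^{q_c}+\|z_2\|_{L^2}^2\lesssim K_J^{q_c}+m^{-2}K_J^2=2K_J^{q_c}.
\]
Summing over $J$ and letting $\eta\to0$, we obtain \eqref{linest}.
\end{proof}

\section{The cubic equation in $\R^3$}

When $n=p=3$, we only know that $g(u)\in C(I;L^1)$, and $a_1=1$ is the endpoint excluded from Theorem~\ref{lin}. By Proposition~\ref{improve}, the following small gain is enough to complete the proof of Theorem~\ref{reg}.

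\begin{proposition}\label{cubic}
If $n=p=3$ and $u$ is as in Theorem~\ref{reg}, then $u\in L^{13/4}(I\times\R^3)$.
\end{proposition}

Let $u_1=P_{\le1}u$. For $\la\ge2$ let $u_\la=P_\la u$ and
\[
c_\la(t)=\la^{1/2}\|u_\la(t)\|_2+\la^{-1/2}\|\partial_tu_\la(t)\|_2,\qquad A_\la(t)=\|P_\la g(u(t))\|_1.
\]
We need a version of \eqref{linest} at a single frequency.

\begin{lemma}\label{endpoint}
For $\la\ge2$,
\begin{equation}\label{endest}
\|u_\la\|_{L^4(I\times\R^3)}^4\lesssim c_\la(0)^4+c_\la(T)^4+\la\int_Ic_\la(t)^2A_\la(t)^2\,dt.
\end{equation}
\end{lemma}

We prove this after using it.

\begin{proof}[Proof of Proposition~\ref{cubic}]
Constants may depend on $u$. For $\la\ge1$ let $Z_\la(t)=\la^{-1}\|u_\la(t)\|_4^4$. By Bernstein's inequality, $Z_1\lesssim1$ and $Z_\la\lesssim c_\la^4$ for $\la\ge2$. Thus $\sum Z_\la\lesssim1$. We claim that
\begin{equation}\label{A}
A_\la^2\lesssim\sum_{\mu\ge1}\min\{1,\mu/\la\}^{1/2}Z_\mu,\qquad\la\ge2.
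\end{equation}

Write $u=\ell+z$, where $\ell=\sum_{\mu<\la}u_\mu$. Then $\|z\|_2+\la^{-1}\|\nabla\ell\|_2\lesssim\la^{-1/2}$. By \eqref{g},
\[
A_\la\lesssim\|g(u)-g(\ell)\|_1+\la^{-1}\|\nabla g(\ell)\|_1\lesssim\|z\|_3^3+\la^{-1/2}\|\ell\|_4^2.
\]
By H\"older's inequality,
\[
\la^{-1}\|\ell\|_4^4\le\la^{-1}\Bigl(\sum_{\mu<\la}\mu^{1/4}Z_\mu^{1/4}\Bigr)^4\lesssim\sum_{\mu<\la}(\mu/\la)^{1/2}Z_\mu.
\]
For $z$ we use the usual argument for refined Sobolev inequalities. Let
\[
G_1=\sup_{\mu\ge\la}\mu^{1/2}|u_\mu|,\qquad G_2=\sup_{\mu\ge\la}\mu^{-1/4}|u_\mu|.
\]
Then
\[
|z|\le\sum_\mu\min\{\mu^{-1/2}G_1,\mu^{1/4}G_2\}\lesssim G_1^{1/3}G_2^{2/3},
\]
and so $\|z\|_3^6\lesssim\|G_1\|_2^2\|G_2\|_4^4\lesssim\sum_{\mu\ge\la}Z_\mu$. This proves \eqref{A}.

Now let $\omega_\la=\min\{\la,L\}^{1/2}$ and $\mathcal Z=\sum_\la\omega_\la\int_IZ_\la\,dt$, which is finite. Since $\omega_\la\min\{1,\mu/\la\}^{1/2}\le\omega_\mu$, \eqref{A} gives $\omega_\la A_\la^2\lesssim\sum_\mu\omega_\mu Z_\mu$. Multiply \eqref{endest} by $\omega_\la/\la$ and sum over $\la>\Lambda$. We get
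\[
\mathcal Z\le C_\Lambda+C\Bigl(\sup_{t\in I}\sum_{\la>\Lambda}c_\la(t)^2\Bigr)\mathcal Z,
\]
with constants independent of $L$, and with $C$ independent of $\Lambda$. By \eqref{class} and compactness, the last term can be absorbed if $\Lambda$ is large.

Letting $L\to\infty$, we obtain $\|u_\la\|_{L^4(I\times\R^3)}\lesssim\la^{1/8}$. For $\la\ge2$ we also have $\|u_\la\|_{L^2(I\times\R^3)}\lesssim\la^{-1/2}$. Interpolation gives $\|u_\la\|_{L^{13/4}(I\times\R^3)}\lesssim\la^{-1/52}$, which is summable. Finally, $u_1\in L^\infty(I;L^3\cap L^\infty)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{endpoint}]
Fix $J=[t_0,t_1]\subset I$, and let $v=v^\pm$ be given by \eqref{profile} with $z=u$. For a subinterval $J'$, let $\delta(J')$ be the increment of $v$ over $J'$. By \eqref{corr} with $a=1$,
\[
|\langle\dot v(t),\dot v(t')\rangle|\lesssim|t-t'|^{-1}A_\la(t)A_\la(t').
\]
So if $J'$ and $J''$ are adjacent, Hilbert's inequality gives
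\[
\|\delta(J')\|_2^2+\|\delta(J'')\|_2^2\le\|\delta(J'\cup J'')\|_2^2+C\|A_\la\|_{L^2(J'\cup J'')}^2.
\]
Let $K=\|v(t_0)\|_2+\|v(t_1)\|_2+\|A_\la\|_{L^2(J)}$. Merging neighbors in pairs $k$ times, we see that any partition of $J$ into at most $2^k$ intervals $J_i$ satisfies
\[
\sum_i\|\delta(J_i)\|_2^2\lesssim(1+k)K^2.
\]

Any $N$ nonoverlapping subintervals belong to a partition with at most $2N+1$ members. Hence, in any partition, the $N$th largest increment is $O\bigl(K(N^{-1}\log(2+N))^{1/2}\bigr)$. Therefore $[v]_3\lesssim K$. Since $3<q_c=4$, Lemma~\ref{transfer} gives
\[
\|u_\la\|_{L^4(J\times\R^3)}\lesssim c_\la(t_0)+c_\la(t_1)+\Bigl(\int_J\la A_\la^2\,dt\Bigr)^{1/2}.
\]
Now apply Lemma~\ref{greedy} with $E=c_\la+\eta$, $q=4$, $\nu_1=\nu_2=2$, $f_1=\la A_\la^2$ and $f_2=0$. Summing fourth powers and letting $\eta\to0$, we obtain \eqref{endest}.
\end{proof}

\section{Uniqueness for wave equations with singular potentials}

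In this section we deduce Theorem~\ref{uniq} from Theorem~\ref{reg} and the following linear result. Recall that $\sigma_0=\frac{n-3}{2(n-1)}$.

\begin{theorem}\label{linuniq}
Let $\sigma_0<\sigma<\bar\sigma\le\frac12$, and let $q$ be given in terms of $\sigma$ by \eqref{exps}. Let $V\in L^{(n+1)/2}(I\times\R^n)$, and suppose that
\[
(w,\partial_tw)\in C(I;H^{\bar\sigma}\times H^{\bar\sigma-1}),\qquad w\in L^q(I\times\R^n).
\]
If $\Box w=Vw$ and $w$ has zero Cauchy data at $t=0$, then $w=0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{uniq}]
Let $w=u^1-u^2$ be the difference of the two solutions. Put $V=(g(u^1)-g(u^2))/w$ where $w\ne0$, and $V=0$ elsewhere. Note that $p_0\ge\frac{n+5}{n+1}$. By \eqref{g} and Theorem~\ref{reg}, we have $V\in L^{(n+1)/2}(I\times\R^n)$ and $w\in L^{q_*}(I\times\R^n)$. Since $w(t)=\int_0^t\partial_tw$ is continuous in $H^{s-1}$ as well as in $\dot H^s$, it is continuous in $H^s$.

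The condition $p>p_0$ says exactly that $s>\sigma_0$. Take $\bar\sigma=\min\{s,\frac12\}$ and any $\sigma\in(\sigma_0,\bar\sigma)$. Then $2<q<q_*$, so $w\in L^q(I\times\R^n)$, and Theorem~\ref{linuniq} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linuniq}]
We may assume that $T\le1$. Let $\rho,a,b$ be as in \eqref{exps}. It suffices to show that $w\in L^\rho(I;L^q)$. For then \eqref{str} and H\"older's inequality give
\[
\|w\|_{L^\rho(J;L^q)}\le C\|V\|_{L^{(n+1)/2}(J\times\R^n)}\|w\|_{L^\rho(J;L^q)}
\]
whenever the Cauchy data vanish at the left endpoint of $J$. We can cover $I$ by finitely many consecutive intervals on which the norm of $V$ is less than $1/C$.

We raise the time integrability of $w$ in finitely many steps. For $0\le\kappa\le\frac12-\sigma$ put
\[
\frac1{\rho_\kappa}=\frac1\rho+\kappa,\qquad\frac1{b_\kappa}=\frac1b+\kappa.
\]
Then $q\le\rho_\kappa\le\rho$ and $1<b_\kappa<2$. When $\kappa=\frac12-\sigma$ we have $\rho_\kappa=q$, so $w\in L^{\rho_\kappa}_tL^q_x$ by assumption. Let $\delta=\frac12(\bar\sigma-\sigma)(1-\frac2q)>0$. We claim that
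\begin{equation}\label{step}
w\in L^{\rho_\kappa}_tL^q_x,\ \ \kappa>0\quad\Longrightarrow\quad w\in L^{\rho_{\tilde\kappa}}_tL^q_x,\quad\text{where }\tilde\kappa=\max\{0,\kappa-\delta\}.
\end{equation}
Repeated use of \eqref{step} leads to $\kappa=0$, as desired.

To prove \eqref{step}, note that $Vw\in L^{b_\kappa}_tL^a_x$, and that $y=\frac1a-\frac12$ satisfies
\[
\tfrac{(n-1)y}2-\tfrac1{b_\kappa'}=\kappa,\qquad\tfrac{(n+1)y}2-1=-\sigma.
\]
Let $\la\ge2$, and let $v=v^\pm$ be given by \eqref{profile} with $z=w$ and $J=I$. Then $\|v(t)\|_2\lesssim\la^{-\bar\sigma}$ for all $t$. For $h\le1$, Lemma~\ref{incr} gives
\[
\|v-v_h\|_{L^2_tL^2_x}\lesssim\la^{-\sigma}h^{1/2-\kappa}.
\]
Interpolating these two bounds, and writing $\tilde\rho=\rho_{\tilde\kappa}\ge q>2$, we get
\begin{equation}\label{interp}
\|v-v_h\|_{L^{\tilde\rho}_tL^2_x}\lesssim\la^{-\sigma-(\bar\sigma-\sigma)(1-2/\tilde\rho)}h^{(1-2\kappa)/\tilde\rho}\le\la^{-\sigma-2\delta}h^{1/\tilde\rho-\kappa}.
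\end{equation}

Now write, with $h$ dyadic,
\[
v=v_1+\sum_{1/\la\le h\le1/2}(v_h-v_{2h})+(v-v_{1/\la}).
\]
The first term is constant on $[0,1)$. By \eqref{str}, it contributes $O(\la^{\sigma-\bar\sigma})$ to the norm of $P_\la w$ in $L^{\tilde\rho}(I;L^q)$. Next, $f=v_h-v_{2h}$ is constant on the intervals $[ih,(i+1)h)$. Using H\"older's inequality and \eqref{str} on each of them, we obtain
\[
\|U(\pm t)f(t)\|_{L^{\tilde\rho}_tL^q_x}\lesssim\la^\sigma h^{-1/\rho}\|f\|_{L^{\tilde\rho}_tL^2_x}.
\]
The same bound holds for $f=v-v_{1/\la}$ with $h=1/\la$. This follows from Bernstein's inequality, since $n(\frac12-\frac1q)=\sigma+\frac1\rho$. Combining these bounds with \eqref{interp}, we find that
\[
\|P_\la w\|_{L^{\tilde\rho}(I;L^q)}\lesssim\la^{\sigma-\bar\sigma}+\sum_{1/\la\le h\le1}\la^{-2\delta}h^{\tilde\kappa-\kappa}\lesssim\la^{-\delta}.
\]
This is summable, and $P_{\le1}w\in L^\infty(I;L^q)$. This proves \eqref{step}.
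\end{proof}

\noindent\textbf{Remark.}
Our argument leaves two questions open. First, for $n\ge4$ and $\frac{n+5}{n+1}<p\le p_0$, Theorem~\ref{reg} still applies, but we do not obtain uniqueness, because \eqref{str} is not available for any $\sigma<s(p)$. See Keel and Tao \cite{KT} and Tao \cite{T99} for the existence theory in this range. Second, continuity in time was used to make the high frequencies uniformly small. We make no claim about solutions which are only bounded in the space \eqref{class}.

\end{document}
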